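# Phase Diffusion as a Source of Localized Amplitude Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coupled Ginzburg-Landau equations for parametrically excited waves have chaotic solutions made of double phase slips. The slips are confined to one place in an arbitrarily long periodic system, the rest of which carries a stable standing wave. The solutions form horseshoes for an open set of coefficients, and strange attractors for a set of positive measure along a curve of coefficients. We derive the phase diffusion equation around a hole, with explicit boundary conditions that hold even though the amplitude vanishes. Its feedback on the hole produces the chaos.

Chaotic states of one-dimensional patterns are commonly classified by what happens to their phase [1]. In phase chaos the number of wavelengths is fixed and an equation for the phase suffices. In amplitude chaos, phase slips add or remove wavelengths and the phase equation fails. Granzow and Riecke [2,3] found an intermediate state in simulations of parametrically excited waves. Its phase slips come in cancelling pairs, and the irregular activity can remain confined to part of a homogeneous system. They explained the confinement by an effective phase diffusion equation, whose form they inferred from symmetry and whose coefficient they measured numerically. To our knowledge, neither the chaos nor the persistence of the double phase slips has since been established analytically.

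Proofs of chaos exist for other localized structures. They cover arrays of weakly interacting pulses [4,5] and, closest to the present work, a front coupled to three additional slow fields [6]. Those structures lie on backgrounds without a neutral phase mode, and the results do not concern phase slips.

In this letter we prove that localized, chaotic double phase slips occur in the equations and boundary conditions of [2], though at different coefficients. As in [5,6], we locate a triple zero eigenvalue and use the theory of its unfolding [7–9]. As in [6], we read off the normal form from the steady states and their spectrum. The new element is the origin of the triple zero. The core of a hole supplies an oscillator, and phase diffusion in the surrounding wave supplies the third degree of freedom.

The amplitudes of the two counterpropagating waves obey [10]

$$\partial_TA+s\partial_XA=d\partial_X^2A+aA+bB+cA(|A|^2+|B|^2)+gA|B|^2,\tag{1}$$

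$$\partial_TB-s\partial_XB=d^*\partial_X^2B+a^*B+bA+c^*B(|A|^2+|B|^2)+g^*B|A|^2,\tag{2}$$

with $s,b$ real and the other coefficients complex. We impose periodic boundary conditions on $-L\le X\le L$. The winding number of an amplitude is its total phase divided by $2\pi$.

**Theorem.** *Fix an integer $n\ge0$. There are $L_0$ and $C$ such that, for every $L\ge L_0$, $N\ge2$ and $\epsilon>0$, there is a nonempty open set $\mathcal U$ of coefficients within $C/L$ of*

$$s=0,\quad b=1,\quad a=1+2i,\quad c=-1-i,\quad d=1+i,\quad g=0\tag{3}$$

*with the following properties.*

*(a) Throughout $\mathcal U$, equations (1,2) have a compact invariant set on which a return map is conjugate to the full shift on $N$ symbols. The symbols select the successive return times from $N$ disjoint intervals.*

*(b) Along a curve in $\mathcal U$, a set of positive Lebesgue measure gives a Hénon-like strange attractor. Up to translations and phase shifts, it attracts an open set of initial conditions.*

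*(c) On all these sets, $A$ and $B$ undergo infinitely many phase slips, at the same instants. The slips come in pairs. The first changes both winding numbers from one of the values $n,n+1$ to the other, and the second restores them. Each pair lasts less than $\epsilon$ times the wait for the next pair.*

*(d) All slips occur in $|X|\le C/L$. Uniformly in $X$ and $T$, both amplitudes equal $e^{i(n+1/2)\pi X/L}\tanh X+O(1/L)$, and the standing wave surrounding the hole is linearly stable. The temporal oscillation obeys*

$$\operatorname{osc}_TA(X,T)\le C\left(e^{-|X|/2}+L^{-1}\right)\operatorname{osc}_TA(0,T),$$

*and likewise for $B$.*

For the proof it suffices to vary four real parameters $\Gamma=(s,\mu_1,\mu_2,\gamma)$. With $\mu=\mu_1-i\mu_2$, let

$$d=1+i,\quad a=d(2-\tfrac\mu2),\quad be^{-2i\theta}=\tfrac{d\mu}2,\quad g=\tfrac{1-i}2\gamma,\quad c=-d-\tfrac g2 .$$

The point (3) is $\Gamma_*=(0,1,1,0)$, with $\theta=0$. Put $A=e^{i\theta}(P+iQ)$, $B^*=e^{i\theta}(P-iQ)$, $\Psi=(P,Q)$, $J\Psi=(-Q,P)$ and $t=2T$. Equations (1,2) become

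$$(1-i)\Psi_t=\Psi_{XX}+2(1-|\Psi|^2)\Psi-i\mu\operatorname{Im}\Psi-\gamma\operatorname{Im}(P^*Q)J\Psi+\tfrac{1+i}2sJ\Psi_X.\tag{4}$$

This equation is invariant under translations, phase shifts $e^{\phi J}$, the reflection $(P,Q)(X)\to(P,-Q)(-X)$, and $(Q,s)\to(-Q,-s)$. We call a state *symmetric* if $P$ is odd and $Q$ is even. Symmetric states form an invariant subspace, on which $B(X)=-A^*(-X)$.

Write $R=\tanh X$, $S=\operatorname{sech}X$ and $W=1-XR$. For $s=0$, equation (4) has the steady kink $\Psi=(R,0)$, the Ising wall of parametrically forced systems [11]. Perturbations $\delta P=p+iv$, $\delta Q=r+im$ with growth rate $\lambda$ obey

$$\lambda(p+v)=-\mathcal Ap-\mu_2v,\qquad\lambda(v-p)=(\mathcal H-\mu_1)v,\tag{5}$$

$$\lambda(r+m)=\mathcal Hr-(\mu_2+\gamma R^2)m,\qquad\lambda(m-r)=(\mathcal H-\mu_1)m.\tag{6}$$

Here $\mathcal H=\partial_X^2+2S^2$ has spectrum $(-\infty,0]\cup\{1\}$, with $\mathcal HS=S$ and $\mathcal HR=\mathcal HW=0$. The operator $\mathcal A=4R^2-\mathcal H$ is nonnegative, with kernel $S^2$.

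At $\Gamma_*$ there is no spectrum with $\operatorname{Re}\lambda\ge0$ other than $\lambda=0$. Indeed, (5) implies

$$\operatorname{Re}\frac{\langle p,(\mathcal A+\lambda)p\rangle}{1+\lambda}+\operatorname{Re}\frac{\langle v,(1-\mathcal H+\lambda)v\rangle}{\lambda}=0,$$

which for such $\lambda$ forces $p=v=0$. For $\gamma=0$, each spectral value $\ell$ of $\mathcal H$ gives in (6)

$$2\lambda^2+(\mu_1+\mu_2-2\ell)\lambda+\ell(\ell-\mu_1)=0.\tag{7}$$

At $\Gamma_*$ the roots are stable for $\ell<0$, are $0$ and $-1$ for $\ell=0$, and coincide at zero for $\ell=1$. The same arguments apply to the Fourier modes of the uniform wave $\Psi=(1,0)$.

The zero eigenvalue of (5) is algebraically simple. A null vector with $v=S$ would require $\mathcal Ap=-S$, and a generalized null vector would require $(1-\mathcal H)v=S^2$. Both are impossible because $\int S^3dX\ne0$.

We first construct steady holes on the half line. The standing waves are $e^{(qX+\phi)J}(w,0)$, where $w(q,\Gamma)\approx1$ is the analytic solution of

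$$(2-q^2-\tfrac{1+i}2sq-2|w|^2)w=i\mu\operatorname{Im}w.$$

Set $\Psi=e^{(qX+\phi)J}[(w,0)+u]$. The steady equation for $u=(u_1,u_2)$ is an autonomous system in eight real dimensions. At $q=0$, $\Gamma=\Gamma_*$, its equilibrium $u=0$ has exponents $\pm2,\pm1,\pm1,0,0$. It therefore has a three-dimensional strong stable manifold, which contains the kink. We choose $\phi$ and a point on this manifold to satisfy the four real conditions

$$P(0)=0,\qquad\operatorname{Re}Q'(0)=0,\qquad\operatorname{Im}Q(0)=x.\tag{8}$$

These conditions are nondegenerate at the kink. The decaying steady perturbations have, in turn, $v\propto S$, $p\propto S^2$ or $m\propto S$, all nonzero at the origin. A change of $\phi$ gives $r\propto R$, which has nonzero slope there. The implicit function theorem thus defines analytic functions

$$\phi=\Phi(x,q,\Gamma),\qquad\operatorname{Im}Q'(0)=G(x,q,\Gamma),$$

both odd in $(x,q,s)$. The solution extends to a symmetric hole exactly when $G=0$.

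At $x=q=s=0$ their derivatives are

$$G_x=\frac{1-\mu_1}{\sqrt{\mu_1}},\quad G_q=0,\qquad\text{and, if }\mu_1=1,\quad G_s=\frac\pi8,\quad\Phi_x=-\frac\pi6\gamma.\tag{9}$$

The first two follow from $m\propto e^{-\sqrt{\mu_1}X}(\sqrt{\mu_1}+R)$. For the third, $(\mathcal H-1)m+F=0$ implies $m'(0)=\int_0^\infty SF\,dX$, and here $F=sS^2/2$. For the fourth, Green's identity with $W$ gives $r(\infty)=\int_0^\infty W(\mu_2+\gamma R^2)S\,dX=-\pi\gamma/6$.

We also need the cubic terms of $G$ at $\Gamma_*$. To first order, $Q=Q_1=(1+i)xS-qW$. To second order, $P=R+p_2$ is real, with $\mathcal Ap_2=-2R|Q_1|^2$ and $p_2(0)=0$. At third order, $F=-2xS(2Rp_2+|Q_1|^2)$. Eliminating $p_2$ with $\mathcal A(XS^2)=4RS^2$ gives

$$G^{(3)}=-2x\int_0^\infty S^2W|Q_1|^2dX=-2x^3+\frac{\pi^3}{16}x^2q-\frac12xq^2.\tag{10}$$

The integrals over $(0,\infty)$ are $\int S^4W=1/2$, $\int S^3W^2=\pi^3/64$ and $\int S^2W^3=1/4$. They follow by parts from $\int S=\pi/2$, $\int X^2S=\pi^3/8$ and $\int X^2S^2=\pi^2/12$.

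Phase slips are detected by a single function. Near the kink, $\operatorname{Re}(e^{-i\theta}A)$ has exactly one zero $X_*$ in $[-1,1]$. Let $h=\operatorname{Im}(e^{-i\theta}A)(X_*)$. Then $A$ vanishes in $[-1,1]$ if and only if $h=0$. To first order at $\Gamma_*$, we have $X_*=x$ and $h=x-q$.

Now we close the ring. Symmetric periodic states satisfy $P=Q'=0$ at $X=0$ and $X=L$. We meet the conditions at $L$ by requiring

$$qL+\phi=(n+\tfrac12)\pi,\qquad u_2(L)=u_1'(L)=0,\qquad\operatorname{Re}u_2'(L)=0.\tag{11}$$

The last condition only defines $q$, so every nearby symmetric steady state can be written in this way.

The conditions on $u$ define a three-dimensional subspace transverse to the center-unstable subspace. At the base point, a growing exponential cannot have zero value or zero slope, and the neutral solutions have affine $\operatorname{Re}u_2$. As usual for such truncations [12], the variation-of-constants map on $[X_0,L]$, with $X_0$ large and fixed, is then a contraction in the norm $\sup e^{X/2}|(u,u')|$, uniformly in $L$. The half-line solution misses the conditions by $O(e^{-3L/4})$. Replacing the strong stable manifold by these conditions thus changes $u$ in this norm, and also $G$, $\Phi$ and $h$, by $O(e^{-L/4})$. The estimate holds in a fixed complex neighborhood of the parameters, and hence for derivatives too.

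To see how the hole communicates with the wave, we linearize (4) about the half-line solution for $|\lambda|\le\lambda_0$, with $\lambda_0$ small and fixed. Far from the hole there are three decaying, three growing and two slow solutions. Reflection symmetry makes the slow exponents opposite, $\pm\kappa$. They vanish at $\lambda=0$, and (7) gives

$$\kappa^2=2\lambda\left[1+O(|\lambda|+|q|+|\Gamma-\Gamma_*|)\right].\tag{12}$$

This is phase diffusion, with a coefficient close to $1$ in the time $T$. A slow solution is determined by its phase perturbation $\psi=\operatorname{Re}(\delta u_2/w)$, which has the form

$$\psi=\delta\phi\cosh\kappa X+\delta q\,\kappa^{-1}\sinh\kappa X .$$

The coefficients of the linearized system converge like $e^{-X/2}$. The conjugation lemma [13] therefore provides a change of variables $I+O(e^{-X/4})$ that maps it to the limiting constant-coefficient system. This change is analytic in $\lambda$ and the parameters, and Lipschitz in the coefficients.

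The solutions without a growing part form a five-dimensional space. By the nondegeneracy of (8), those with $p(0)=v(0)=r'(0)=0$ are parametrized by $\delta x=m(0)$ and $\delta q$. We write

$$m'(0)=G_x(\lambda)\,\delta x+G_q(\lambda)\,\delta q,\qquad\delta\phi=\Phi_x(\lambda)\,\delta x+\Phi_q(\lambda)\,\delta q.\tag{13}$$

The four coefficients are analytic and independent of $L$. At $\lambda=0$ they are the partial derivatives of $G$ and $\Phi$.

They are easy to evaluate for $x=q=s=\gamma=0$ and $\mu_1=1$. Equation (7) has a root $\ell_f\approx1$, with

$$1-\ell_f=[(\mu_2-1)\lambda+2\lambda^2](1+O(\lambda)),$$

and a small root $\kappa^2$. Thus $(r,m)=\alpha(r_f,1)y_f+(1,m_s)y_s$, where

$$y_f=e^{-\sqrt{\ell_f}X}(\sqrt{\ell_f}+R),\qquad\mathcal Hy_s=\kappa^2y_s,\qquad r_f=O(1),\qquad m_s=O(\lambda).$$

Since $y_f'(0)=1-\ell_f$, the condition $r'(0)=0$ gives

$$y_s'(0)=-\alpha r_f(1-\ell_f),\qquad m'(0)=\alpha(1-\ell_f)(1-r_fm_s).$$

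Moreover, $\alpha=\delta x$ and $y_s'(0)=\delta\phi+\delta q$, up to terms with a factor $\lambda$. It follows that

$$G_x=(1-\ell_f)(1+O(\lambda)),\qquad G_q=O(\lambda(1-\ell_f)),\qquad\Phi_x=O(1-\ell_f).\tag{14}$$

On the ring, a symmetric perturbation must lie at $X=L$ in the fixed space of the reflection. The reflection exchanges growing and decaying directions. Hence this space is a graph over the three decaying directions and the slow direction with $\psi(L)=0$. Transported back to $X=0$, it is spanned, up to $O(e^{-L/8})$, by the decaying solutions and that slow solution (cf. [14]). By (13), the characteristic determinant is, up to a nonvanishing factor,

$$G_x\left(\Phi_q\cosh\kappa L+\kappa^{-1}\sinh\kappa L\right)-G_q\Phi_x\cosh\kappa L+O(e^{-L/8}).$$

Its zeros are the eigenvalues, with their algebraic multiplicities.

Let $\Omega=\{|\lambda|\le\lambda_0,\ \operatorname{Re}\lambda\ge-1/(4L^2)\}$ and $\varepsilon=L^{-1}+|\lambda|^{1/2}$. By (12), on $\Omega$ the function $\cosh\kappa L$ is bounded away from zero and $|\kappa\coth\kappa L|\asymp\varepsilon$. We may therefore divide by the bracket and study

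$$E(\lambda)=G_x-G_q\Phi_x\,\frac{\kappa\coth\kappa L}{1+\Phi_q\,\kappa\coth\kappa L}+O(e^{-L/8}).\tag{15}$$

We now choose the parameters so that the steady hole sits exactly at a phase slip. Let $e_0+e_1\lambda$ be the linear Taylor polynomial of $G_x(\lambda)$. For $(\beta_0,\beta_1,\eta)$ in a bounded complex set, put

$$\gamma=\frac{48\,\eta}{\pi^3(\pi^3-16)(n+\frac12)^2L}.\tag{16}$$

Then solve

$$h=0,\quad G=0,\quad q=\frac{(n+\frac12)\pi-\Phi}{L},\quad e_0=\frac{\beta_0}{2L^4},\quad e_1=\frac{\beta_1}{L^2}$$

for $(x,q,s,\mu_1,\mu_2)$, using the ring versions of $h$, $G$ and $\Phi$. At the base point the Jacobian is triangular after reordering. It is invertible because, by (9) and (14),

$$h_x=1,\quad G_s=\pi/8,\quad\partial_{\mu_1}e_0=-1,\quad\partial_{\mu_2}e_0=0,\quad\partial_{\mu_2}e_1=1.$$

So there is an analytic solution within $O(1/L)$ of the base point. Equation (9) and the oddness of $G$ and $h$ sharpen this to

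$$\mu_1=1+O(L^{-2}),\qquad s=O(L^{-3}),\qquad x=q+O(L^{-2}).$$

By (14), the first $\lambda$-derivatives of $G_q$ and $\Phi_x$ vanish at the base point. Together with (9) and (10), this gives on $\Omega$

$$\begin{aligned}G_x&=e_0+e_1\lambda+2\lambda^2+O(\varepsilon^5),\\G_q&=\left(\tfrac{\pi^3}{16}-1\right)q^2+O(\varepsilon^3),\\\Phi_x&=-\tfrac\pi6\gamma+O(\varepsilon^2).\end{aligned}$$

Substitution into (15) yields

$$E=e_0+e_1\lambda+2\lambda^2+\tfrac\pi6\left(\tfrac{\pi^3}{16}-1\right)q^2\gamma\,\kappa\coth\kappa L+O(\varepsilon^5).\tag{17}$$

To leading order, (17) is the characteristic function of

$$\partial_T\psi=\partial_X^2\psi,\qquad\psi(0)=-\tfrac\pi6\gamma\,\delta x,\qquad\psi(L)=0,$$

$$\tfrac12\partial_T^2\delta x+\tfrac12e_1\partial_T\delta x+e_0\,\delta x+\left(\tfrac{\pi^3}{16}-1\right)q^2\,\partial_X\psi(0)=0.\tag{18}$$

This is the effective phase equation for small perturbations of the hole. The core displaces the phase of the wave and is driven in return by the local wavenumber. No term is singular, although the amplitude of the underlying state vanishes.

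The feedback can cancel the inertia of the core. With $\Lambda=2\lambda L^2$, equations (16) and (17) give

$$2L^4E\longrightarrow\mathcal E(\Lambda)=\Lambda^2+\beta_1\Lambda+\beta_0+\eta\sqrt\Lambda\coth\sqrt\Lambda\tag{19}$$

as $L\to\infty$. The convergence is uniform for bounded $\Lambda$ and complex parameters, so derivatives converge as well. Since $\sqrt\Lambda\coth\sqrt\Lambda=1+\Lambda/3-\Lambda^2/45+\cdots$, the equations $\mathcal E(0)=\mathcal E'(0)=\mathcal E''(0)=0$ have the nondegenerate solution

$$(\beta_0,\beta_1,\eta)=(-45,-15,45).$$

At this point the partial fraction expansion of $\coth$ gives

$$\mathcal E(\Lambda)=90\,\Lambda^3\sum_{j\ge1}\frac1{j^4\pi^4(\Lambda+j^2\pi^2)}.$$

The sum has positive real part for $\operatorname{Re}\Lambda>-\pi^2$. For all large $L$ there are therefore nearby real parameters at which $E$ has a triple zero at $\lambda=0$, and its first three Taylor coefficients vary independently there. It has no other zero in $\Omega$. For bounded $\Lambda$ this follows from Hurwitz's theorem, and for large $\Lambda$ the term $2\lambda^2$ dominates (17). We fix these parameters.

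For attraction we must also control perturbations of the opposite parity. They satisfy $\delta P'=\delta Q=0$ at $X=0$, and their slow part has $\psi'(L)=0$. The same construction gives the determinant

$$D_0(\lambda)\cosh\kappa L-D_1(\lambda)\,\kappa\sinh\kappa L+O(e^{-L/8}).\tag{20}$$

Here $D_0$ and $D_1$ are the determinants of the four conditions at $X=0$ on the three decaying solutions and one slow solution, with $(\delta\phi,\delta q)=(1,0)$ and $(0,1)$ respectively. After an exponentially small change of $s$, we may evaluate them on a half-line hole with $G=0$.

At $\lambda=0$, both $J\Psi$ and $\Psi_X$ satisfy these conditions and have $\delta q=0$, and $\Psi_X-qJ\Psi$ decays. Hence $D_0=O(\lambda^2)$ and $D_1(0)=0$. At the base point $D_1$ factorizes. The factor from (5) has a simple zero, as shown above. The factor from (6) is nonzero, because $m(0)=0$ leaves only $r\propto R-W$ among the solutions with $\delta\phi=0$, and this is nonzero at the origin. Thus $D_1'(0)$ stays away from zero.

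After division by $\cosh\kappa L$, expression (20) is therefore $\lambda^2$ times a function of size $1/\varepsilon$, plus an exponentially small error. By Rouché's theorem it has exactly two zeros in $\Omega$. They are the translation and the phase shift.

Finally, suppose that eigenvalues with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\lambda_0$ existed along a sequence $L\to\infty$. They would be bounded, since the operators are uniformly sectorial. Normalize the eigenfunctions in the maximum norm and pass to a limit around their maxima. This gives a nonzero bounded solution of the linearization at $\Gamma_*$ about either the uniform wave or the kink. The first is excluded by the dispersion relations. The second would then decay exponentially, and it is excluded by the kink's spectrum. The dispersion relations and (12) also show that the surrounding wave is linearly stable.

The hole thus has a triple zero eigenvalue in the symmetric subspace, two symmetry modes, and otherwise stable spectrum. In a Sobolev space of high order it has a three-dimensional symmetric center manifold, of any prescribed finite smoothness in the state and in all coefficients of (1,2) [15]. The translates and phase shifts of this manifold form a five-dimensional center manifold of the full problem. That manifold is locally exponentially attracting, with asymptotic phase.

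Condition (11) determines $q$ as a function of $x$, with $dq/dx=O(L^{-2})$ and $d^2q/dx^2=O(L^{-1})$. The symmetric null space is therefore one-dimensional, and the triple eigenvalue is a single Jordan block. The null vector $\Psi_0$ with $\delta x=1$ has $\delta q=O(L^{-2})$ and $\delta\phi=O(L^{-1})$. Hence

$$|\Psi_0(X)|\le C(e^{-|X|/2}+L^{-1}),\qquad dh(\Psi_0)=1+O(L^{-1}).\tag{21}$$

Because $dh(\Psi_0)\ne0$, the functions $h,h_t,h_{tt}$ are coordinates on the center manifold. The dynamics takes the form

$$h_{ttt}=f_0+f_1h+f_2h_t+f_3h_{tt}+f_4h^2+O\!\left(|h|^3+(|h|+|h_t|+|h_{tt}|)(|h_t|+|h_{tt}|)\right),\tag{22}$$

with $f_0=f_1=f_2=f_3=0$ at the chosen parameters.

This singularity is nondegenerate. Along the constraint (11), the steady equation $G=0$ has $dG/dx=0$, while (9) and (10) give

$$\frac{dG}{ds}=\frac\pi8+O(L^{-1}),\qquad\frac{d^2G}{dx^2}=\left(\frac{\pi^3}8-12\right)q+O(L^{-2})\ne0.$$

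The first relation shows that the linearized steady problem has no solution with $\delta s\ne0$, so $\partial_sf_0\ne0$. The second shows that the branch of steady states has a quadratic fold in $s$, so $f_4\ne0$.

Varying $(\beta_0,\beta_1,\eta)$ keeps $f_0=0$. It varies $f_1,f_2,f_3$ independently, because these determine the cubic factor of $E$ near zero. Thus $(f_0,f_1,f_2,f_3)$ can replace $\Gamma$ as local parameters. For any $k,\zeta,y_0$ and small $\rho>0$ we may set

$$f_0=\frac{\rho^6(\frac12y_0^2-k^2)}{2f_4},\quad f_1=-\rho^3y_0,\quad f_2=-\rho^2,\quad f_3=-\rho\zeta,\quad h=-\frac{\rho^3(y-y_0)}{2f_4}.$$

In the time $\rho t$, equation (22) becomes

$$y'''+\zeta y''+y'+\tfrac12y^2=k^2+O(\rho).\tag{23}$$

The remainder is small together with its derivatives on compact sets. Phase slips are the crossings of $y=y_0$, and this level can be chosen freely.

For $\rho=\zeta=0$, equation (23) is the Michelson system. It has saddle-foci $O_\pm$ at $y=\pm\sqrt2k$, and $O_-$ has one unstable direction. We use three published facts about the value $k_K=15\sqrt{22/19^3}$ (see [8] and Section 5 of [9]):

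1. A branch of the unstable manifold of $O_-$ coincides with a branch of the one-dimensional stable manifold of $O_+$. This is the Kuramoto-Tsuzuki solution [16].
2. This connection breaks for $k\ne k_K$ close to $k_K$.
3. The two-dimensional manifolds $W^u(O_+)$ and $W^s(O_-)$ have a topologically transverse intersection.

As in [8], they yield a homoclinic loop. When $k\to k_K$, the separatrix of $O_-$ passes ever closer to $O_+$. It leaves along $W^u(O_+)$ at an angle that varies continuously and grows without bound. On suitable intervals of $k$ it therefore sweeps across $W^s(O_-)$, and its signed distance $\chi$ from the local stable manifold changes sign. The sign change persists for small $\zeta$.

Write the eigenvalues at $O_-$ as $\lambda_u$ and $\lambda_u(-\nu\pm i\omega)$, so that $\zeta=(2\nu-1)\lambda_u$. Fix an irrational $\nu\in(\frac12,\frac59)$ close enough to $\frac12$, and vary $k$ at constant $\nu$. The function $\chi(k)$ is analytic and changes sign. It thus has a zero $k_0$ of finite odd order $l$, where there is a homoclinic loop.

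Since $\nu<1$, Shilnikov's theorem [17] applies. Every neighborhood of the loop contains a hyperbolic set whose return map is conjugate to the full shift on $N$ symbols. The symbols count half turns around $O_-$, and successive symbols correspond to return times differing by nearly $\pi/(\lambda_u\omega)$. This set persists under small perturbations.

To obtain attractors we rescale the return map, in the spirit of [18]. We include the calculation because $l$ may exceed one. As $\nu$ is irrational, there are no resonances, and the flow near $O_-$ can be linearized with any finite smoothness, parameters included [19]. After a change of time scale it reads $z'=z$, $Z'=(-\nu+i\omega)Z$. On a section where $Z=\xi$ is real, the return map is

$$\bar z=\chi+\operatorname{Re}(K_1Z_1)+O(|Z_1|^2),\qquad\bar\xi=\xi_*+\operatorname{Re}(K_2Z_1)+O(|Z_1|^2),\qquad Z_1=\xi z^{\nu-i\omega}.$$

The complex constants $K_1,K_2$ are independent over the reals, and $\chi$ has changed only by a nonvanishing factor.

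The equations $\partial_z\bar z=0$ and $\bar\xi=\xi$ have solutions $(\xi_j,z_j)$, with $z_j\to0$ geometrically. At these points,

$$|\partial_z^2\bar z|\asymp z_j^{\nu-2},\qquad|\partial_\xi\bar z|\asymp z_j^\nu,\qquad|\partial_z\bar\xi|\asymp z_j^{\nu-1}.$$

Put $z-z_j=C_jz_j^{2-\nu}U$ and $\xi-\xi_j=C_j'z_j^{3/2-\nu}V$, with suitable factors $C_j,C_j'$ of order one. Taylor's formula gives

$$\bar U=\hat a-U^2\pm\sqrt{b_j}\,V+O(b_j^4),\qquad\bar V=\sqrt{b_j}\,U+O(b_j^4),\tag{24}$$

where $b_j\asymp z_j^{2\nu-1}$. The remainders are $O(z_j^{1-\nu})$, which is $O(b_j^4)$ because $\nu<5/9$.

The new parameter is $\hat a=(\bar z(\xi_j,z_j)-z_j)/(C_jz_j^{2-\nu})$. It vanishes at a value of $k$ where $|\chi|\asymp z_j^\nu$. There $|\chi'|\asymp z_j^{\nu-\nu/l}$, which dominates the $O(z_j^\nu|\ln z_j|)$ derivative of the other terms. So $\hat a$ sweeps any fixed interval while $k-k_0$ changes by a relative amount $O(z_j^{2-2\nu})$. The estimates in (24) therefore hold in $C^3$ with respect to $(U,V,\hat a)$.

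For large $j$, (24) is a Hénon-like family. By the theorem of Mora and Viana [20], such a family has a strange attractor for a set of $\hat a$ of positive measure. This is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

It remains to make the choices in order. On the loop, $y$ is analytic and attains its maximum at finitely many times. Choose $y_0$ slightly below that maximum. Each of those times is then flanked by one upward and one downward transverse crossing of $y_0$, and there are no other crossings. The duration of each pair tends to zero as $y_0$ approaches the maximum, while the intervals between pairs do not. All orbits in a thin neighborhood of the loop inherit this crossing pattern.

Next choose the horseshoe in that neighborhood. Then choose $j$ so large that the horseshoe persists throughout the parameter window of (24), and finally take $\rho$ small. Both constructions involve only bounded flight times, so they survive the remainder in (23). The horseshoe and the crossing pattern also survive small changes of all coefficients of (1,2). This defines $\mathcal U$ and proves (a). The normal attraction of the center manifold gives (b).

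By (11), the phase of $A$ advances by nearly $(n+\frac12)\pi$ on each side of the core. Across the core it advances by nearly $-\pi\operatorname{sgn}h$. The winding number is therefore $n$ for $h>0$ and $n+1$ for $h<0$. The relation $B(X)=-A^*(-X)$ gives the same for $B$, which proves (c).

On these sets, $\Psi$ equals a time-independent profile plus $h\Psi_0/dh(\Psi_0)+O(\rho^4)$, while $h$ oscillates by an amount of order $\rho^3$. Equation (21), the form of the steady hole and $X_*=O(1/L)$ then give (d). This completes the proof.

To summarize, we have shown that equations (1,2) support chaotic double phase slips in every sufficiently long periodic system. The total phase is restored after each pair, the slips remain at one hole, and the motion can be a strange attractor. The coupling between the hole and the diffusing phase is given explicitly by (18). Near the point (3), the core alone is a second-order oscillator, and this coupling is what makes chaos possible.

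The result does not cover everything reported in [2]. Our chaos is low-dimensional and of small amplitude, and it occupies a parameter region that shrinks with $L$. We have not derived the effective diffusion coefficient of a domain containing many slip sites. Our coefficients also have $\operatorname{Re}a>0$, so they describe forced waves above a Hopf bifurcation, whereas the simulated waves were weakly damped. On the other hand, they satisfy $\operatorname{Re}(dc^*)<0$, so the unforced traveling waves are Benjamin-Feir stable. The Benjamin-Feir instability, suggested in [2] as a guide to experiments, is thus not necessary for chaotic double phase slips.

**References**

[1] B. I. Shraiman, A. Pumir, W. van Saarloos, P. C. Hohenberg, H. Chaté and M. Holen, Physica D **57**, 241 (1992).

[2] G. D. Granzow and H. Riecke, Phys. Rev. Lett. **77**, 2451 (1996); arXiv:chao-dyn/9603020.

[3] G. D. Granzow and H. Riecke, SIAM J. Appl. Math. **59**, 900 (1999); arXiv:chao-dyn/9612024.

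[4] A. Mielke and S. Zelik, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[5] D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. **28**, 1713 (2010).

[6] M. Chirilus-Bruckner, P. van Heijster and J. D. M. Rademacher, arXiv:2406.04458.

[7] A. Arneodo, P. Coullet, E. A. Spiegel and C. Tresser, Physica D **14**, 327 (1985).

[8] S. Ibáñez and J. A. Rodríguez, J. Differential Equations **208**, 147 (2005).

[9] P. G. Barrientos, S. Ibáñez and J. A. Rodríguez, J. Dynam. Differential Equations **23**, 999 (2011); arXiv:1507.06249.

[10] H. Riecke, J. D. Crawford and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988); D. Walgraef, Europhys. Lett. **7**, 485 (1988).

[11] P. Coullet, J. Lega, B. Houchmanzadeh and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[12] W.-J. Beyn, IMA J. Numer. Anal. **10**, 379 (1990).

[13] G. Métivier and K. Zumbrun, Mem. Amer. Math. Soc. **175**, no. 826 (2005).

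[14] B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).

[16] Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. **55**, 356 (1976).

[17] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965); Math. USSR Sb. **10**, 91 (1970).

[18] A. J. Homburg, Nonlinearity **15**, 1029 (2002).

[19] F. Takens, Topology **10**, 133 (1971).

[20] L. Mora and M. Viana, Acta Math. **171**, 1 (1993).
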